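\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\title[Spectral convergence of 1D random walks]{Spectral convergence of 1D nearest--neighbor random walks: a short proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generator of a nearest--neighbor random walk killed outside a finite interval can be identified with a generalized second order differential operator $D_{m_n}D_x$ with Dirichlet conditions. A.~Faggionato proved that every eigenvalue and every eigenfunction converges when the intervals converge and the measures $dm_n$ converge weakly. We give a short, self--contained proof of this theorem under its original hypotheses. An integration by parts shows that the Green operator, acting on a fixed Sobolev space, is a Lipschitz function of the mass function in the $L^2$ norm. The theorem then follows from textbook properties of compact operators, with explicit error bounds.

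\medskip
\noindent{\em MSC-class: 60J27, 34B24, 47A75.}
\end{abstract}

\maketitle

\section{Introduction}

The small Dirichlet eigenvalues of a random walk on $\bbZ$ govern how long it survives in an interval. They can be computed for the simple symmetric walk killed outside $(0,n)$. After diffusive rescaling, minus the generator has eigenvalues $\lambda^{(n)}_k=n^2(1-\cos(\pi k/n))$, $1\le k<n$. For fixed $k$ they tend to $\lambda_k=\pi^2k^2/2$, the $k$--th Dirichlet eigenvalue of $-\frac12\Delta$ on $(0,1)$. This convergence is far from uniform in $k$. The reciprocals behave better: with $\theta=\pi k/n$,
$$
\frac1{\lambda^{(n)}_k}-\frac1{\lambda_k}
=\frac1{n^2}\Bigl(\frac1{1-\cos\theta}-\frac2{\theta^2}\Bigr)=O(n^{-2})
\qquad\text{uniformly in }k<n\,.
$$
This is what one would see if the inverse operators converged in norm.

\smallskip

For arbitrary jump rates the Laplacian is replaced by an operator $-D_{m_n}D_x$, where $dm_n$ is the speed measure of the walk in its natural scale. The main limit theorem of Faggionato \cite[Theorem 2.1]{F} says that weak convergence of $dm_n$ implies convergence of the $k$--th eigenvalue and uniform convergence of the $k$--th eigenfunction. It is the source of the scaling limits for trap and barrier models obtained in that paper. Our aim is to prove this theorem by showing that the inverse operators always converge in norm, once they are placed on the right space. The bracketing inequalities and counting function bounds of \cite{F} are separate results and are not treated here.

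\smallskip

The proof in \cite{F} starts from the Kac--Krein theory of strings \cite{KK}, which represents the eigenvalues as zeros of an entire function. Bounds on its power series and the Ascoli--Arzel\`a theorem give convergence of these functions. A theorem on the stability of zeros and a separate variational bound on $\sup_n\lambda_k^{(n)}$ complete the argument. Related earlier results, discussed in \cite{F}, are due to Uno and Hong \cite{UH}, Kasahara \cite{K} and Ogura \cite{O}. Later, Zhang, Wen, Meng, Qi and Xie \cite{Z+} obtained weak$^*$ continuity of eigenvalues and eigenfunctions within a Sturm--Liouville theory for measure differential equations. Freiberg and Minorics \cite{FM} obtained rates for non--atomic measures on $[0,1]$, again by following the zeros of power series. For varying measures on manifolds see \cite{GKL}, \cite{BORS}.

\smallskip

Our proof rests on one formula. Rescale the interval to $[0,1]$, let $M$ be the rescaled mass function, and let the Green operator $K_M$ act on $H^1_0(0,1)$, a space which does not depend on $M$. Then
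\begin{equation}\label{idea}
\langle K_Mf,g\rangle=\int f\bar g\,dM=-\int_0^1(f\bar g)'\,M\,dt\,.
\end{equation}
The middle term shows that $K_M$ is nonnegative and gives its rank. The last term gives $\|K_M-K_N\|\le\|M-N\|_{L^2}$. This makes $K_M$ compact, and it reduces norm convergence of the operators to dominated convergence of the mass functions. We need no fundamental solutions, power series, complex analysis or oscillation theory, no a priori bound on the eigenvalues, and no extraction of subsequences. Nothing is quoted from the theory of strings: the existence, positivity and simplicity of the eigenvalues are proved along the way.

\smallskip

The ingredients have appeared before. The closest work we know is Eckhardt's \cite[proof of Lemma 3.1]{E}, which contains the operator $K_M$ on $H_0^1$ and the first identity in \eqref{idea}. There the interval is fixed, the measures may be infinite, and the operators are shown to converge strongly, which by itself does not control the $k$--th eigenvalue. Treating the weight as the derivative of an $L^2$ function, as in the last term of \eqref{idea}, is the approach of Vladimirov and Sheipak \cite{VS}, \cite{V} to singular indefinite weights; see also \cite{EK}. The passage from norm convergence to eigenvalues goes back to Weyl \cite{W} (see \cite{EM} for a brief account), and our estimate for eigenvectors is the simplest case of that of Davis and Kahan \cite{DK}. Our contribution is only to show that these ideas yield the whole theorem directly, including atoms and varying intervals.

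\section{Model and results}\label{model}

For each $n\ge2$ consider a continuous--time random walk on $\bbZ_n=\{j/n:j\in\bbZ\}$ whose jump rates $c_n(x,y)$ are positive exactly when $|x-y|=1/n$. Its generator with Dirichlet conditions outside $(0,1)$ acts on the functions $f:[0,1]\cap\bbZ_n\to\bbC$ with $f(0)=f(1)=0$ by
$$
\bbL_nf(x)=\sum_{y=x\pm1/n}c_n(x,y)\,[f(y)-f(x)]\,,\qquad x\in(0,1)\cap\bbZ_n\,,
$$
and $\bbL_nf(0)=\bbL_nf(1)=0$. As in \cite{F}, fix positive functions $U_n,H_n$ on $\bbZ_n$ with
\begin{equation}\label{rates}
c_n(x,y)=\frac1{H_n(x)\,U_n(x\vee y)}\,,\qquad |x-y|=1/n\,.
\end{equation}
(Once $U_n(0)$ is chosen, these equations determine the other values one after another.) For $0\le j\le n$ and $x\in\bbR$ put
$$
x^{(n)}_j=\sum_{i=1}^jU_n(i/n)\,,\qquad \ell_n=x_n^{(n)}\,,\qquad
m_n(x)=\sum_{0\le i\le n\,:\;x_i^{(n)}\le x}H_n(i/n)\,.
$$

Let $m:\bbR\to[0,\infty)$ be c\`adl\`ag, nondecreasing and zero on $(-\infty,0)$, and write $E_m$ for the support of the measure $dm$. We call $m$ a {\sl string of length} $\ell\in(0,\infty)$ if $\inf E_m=0$ and $\sup E_m=\ell$. For example, $m_n$ is a string of length $\ell_n$. A nonzero $F\in C([0,\ell],\bbC)$ is a {\sl Dirichlet eigenfunction} of $-D_mD_x$ with eigenvalue $\lambda\in\bbC$ if, for some $b\in\bbC$,
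\begin{equation}\label{eig}
F(x)=bx-\lambda\int_0^xdy\int_{[0,y)}F\,dm\quad\forall x\in[0,\ell]\,,\qquad F(\ell)=0\,.
\end{equation}
An eigenvalue is {\sl simple} if its eigenfunction is unique up to a constant factor.

\begin{Th}[Faggionato \cite{F}]\label{main}
Let $m$ be a string of length $\ell$ such that $dm$ is not a finite linear combination of delta measures. Assume that $\ell_n\to\ell$ and that $dm_n\to dm$ weakly. Then:
\begin{itemize}
\item[(i)] The Dirichlet eigenvalues of $-D_mD_x$ are positive and simple, and form an infinite sequence $\lambda_1<\lambda_2<\cdots$. The operator $-\bbL_n$ has $n-1$ eigenvalues $\lambda^{(n)}_1<\dots<\lambda_{n-1}^{(n)}$, also positive and simple.
\item[(ii)] For every $k\ge1$, $\lambda_k^{(n)}\to\lambda_k$ as $n\to\infty$.
\item[(iii)] Given a Dirichlet eigenfunction $F_k$ of $-D_mD_x$ with eigenvalue $\lambda_k$, one can choose Dirichlet eigenfunctions $F_k^{(n)}$ of $-D_{m_n}D_x$ with eigenvalue $\lambda_k^{(n)}$ so that $F^{(n)}_k\to F_k$ uniformly on $[0,\ell+1]$. Here each eigenfunction is extended by zero to the right of its interval.
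\end{itemize}
\end{Th}

The proof also measures the error. We rescale the strings to unit length and set
\begin{equation}\label{eps}
M(t)=\ell\,m(\ell t)\,,\qquad M_n(t)=\ell_n\,m_n(\ell_nt)\,,\qquad \e_n=\|M_n-M\|_2\,,
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2((0,1),dt)$. We shall see that $\e_n\to0$.

\begin{Pro}\label{rate}
In the setting of Theorem \ref{main},
\begin{equation}\label{rate1}
\bigl|1/\lambda_k^{(n)}-1/\lambda_k\bigr|\le\e_n\,,\qquad 1\le k<n\,.
\end{equation}
Let $\gamma_k=\min_{j\ne k}|1/\lambda_j-1/\lambda_k|$. If $n>k$ and $\e_n<\gamma_k/2$, the eigenfunction in {\rm(iii)} can be chosen so that
\begin{equation}\label{rate2}
\max_{0\le t\le1}\bigl|F_k^{(n)}(\ell_nt)-F_k(\ell t)\bigr|
\le\frac{\e_n}{\gamma_k}\Bigl(\ell\int_0^\ell|F_k'|^2dx\Bigr)^{1/2}\,.
\end{equation}
\end{Pro}

Besides basic measure theory and Gronwall's inequality, we use the following textbook facts (see \cite[Chapters 21 and 28]{L}). A norm limit of bounded finite rank operators is compact. If $K$ is a compact, self--adjoint, nonnegative operator on a Hilbert space, then the space has an orthonormal basis of eigenvectors of $K$. The number of positive eigenvalues, counted with multiplicity, is the rank of $K$. They can be listed as $\sigma_1\ge\sigma_2\ge\cdots$, and
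\begin{equation}\label{maxmin}
\sigma_k=\max_{\dim V=k}\ \min_{f\in V,\ \|f\|=1}\langle Kf,f\rangle\,,
\end{equation}
where $V$ ranges over linear subspaces.

\subsection{Outline of the paper}
Section \ref{walk} verifies the classical identification of $-\bbL_n$ with $-D_{m_n}D_x$. Section \ref{green} proves \eqref{idea} and draws its consequences for a single string. Section \ref{proof} proves Theorem \ref{main} together with Proposition \ref{rate}.

\section{From the random walk to the string}\label{walk}

\begin{Le}\label{interp}
Given $f$ on $[0,1]\cap\bbZ_n$, let $F$ be the function on $[0,\ell_n]$ which interpolates linearly the values $F(x^{(n)}_j)=f(j/n)$. For every $\lambda\in\bbC$, the map $f\mapsto F$ is a linear bijection from the $\lambda$--eigenspace of $-\bbL_n$ onto the Dirichlet $\lambda$--eigenspace of $-D_{m_n}D_x$.
\end{Le}

\begin{proof}
Write $x_j=x_j^{(n)}$. For the string $m_n$, equation \eqref{eig} says that the continuous function $F$ vanishes at $0$ and $\ell_n$ and has on $(x_{j-1},x_j)$ the constant slope $s_j=b-\lambda\sum_{i=0}^{j-1}H_n(i/n)F(x_i)$. Since $b$ is free, this means that $F$ interpolates some $f$ with $f(0)=f(1)=0$ and that its slopes satisfy
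$$
s_{j+1}-s_j=-\lambda H_n(j/n)f(j/n)\,,\qquad 0<j<n\,.
$$
Now $s_j=[f(j/n)-f((j-1)/n)]/U_n(j/n)$, so by \eqref{rates} the left side equals $H_n(j/n)\,\bbL_nf(j/n)$.
\end{proof}

\section{The Green operator on a fixed space}\label{green}

Let $\cM$ be the class of functions $M(t)=\mu((-\infty,t])$, where $\mu=dM$ is a finite positive measure carried by $[0,1]$. If $m$ is a string of length $\ell$, then $M(t)=\ell\,m(\ell t)$ belongs to $\cM$. The substitution $f(t)=F(\ell t)$ turns \eqref{eig} into
\begin{equation}\label{unit}
f(t)=bt-\lambda\int_0^tds\int_{[0,s)}f\,dM\quad\forall t\in[0,1]\,,\qquad f(1)=0\,,
\end{equation}
with the same $\lambda$ and a new constant $b$.

Let $\cH=H^1_0(0,1)$ be the Hilbert space of absolutely continuous $f:[0,1]\to\bbC$ with $f(0)=f(1)=0$ and $f'\in L^2$. Its scalar product is $\langle f,g\rangle=\int_0^1f'\bar g'\,dt$, and we write $\|\cdot\|$ both for its norm and for the operator norm. Since $2f(t)=\int_0^tf'-\int_t^1f'$, we have
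\begin{equation}\label{sup}
\|f\|_\infty\le\tfrac12\|f\|\,.
\end{equation}
For $M\in\cM$ and $f\in\cH$ define
$$
K_Mf(t)=ct-\int_0^tds\int_{[0,s)}f\,dM\,,
$$
where the constant $c$ is chosen so that $K_Mf(1)=0$. The function $K_Mf$ is Lipschitz, so $K_M$ is a linear map from $\cH$ to $\cH$.

\begin{Le}\label{key}
For all $M,N\in\cM$ and $f,g\in\cH$,
\begin{gather}
\langle K_Mf,g\rangle=\int f\bar g\,dM=-\int_0^1(f\bar g)'\,M\,dt\,,\label{form}\\
\|K_M-K_N\|\le\|M-N\|_2\,.\label{lip}
\end{gather}
\end{Le}

\begin{proof}
Let $\varphi$ be continuous and $h\in\cH$. Since $h(z)=-\int_z^1h'(s)\,ds$, Fubini's theorem gives
$$
\int\varphi h\,dM=-\int_0^1h'(s)\Bigl(\int_{[0,s)}\varphi\,dM\Bigr)ds\,.
$$
The choice $\varphi=f$, $h=\bar g$ gives the first identity in \eqref{form}, because $\int_0^1c\,\bar g'\,ds=0$. The choice $\varphi=1$, $h=f\bar g$ gives the second, because $M(s-)=M(s)$ for almost every $s$. By \eqref{sup},
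$$
\|(f\bar g)'\|_2\le\|f\|\,\|g\|_\infty+\|f\|_\infty\|g\|\le\|f\|\,\|g\|\,.
$$
Hence \eqref{form} and the Schwarz inequality yield $|\langle(K_M-K_N)f,g\rangle|\le\|M-N\|_2\|f\|\,\|g\|$, which is \eqref{lip}.
\end{proof}

\begin{Le}\label{spec}
Let $M\in\cM$.
\begin{itemize}
\item[(i)] $K_M$ is self--adjoint, nonnegative and compact. Its rank, finite or infinite, is the number of points of $E_M\cap(0,1)$.
\item[(ii)] A continuous $f$ solves \eqref{unit} for some $b$ if and only if $f\in\cH$ and $f=\lambda K_Mf$. For each $\lambda\in\bbC$, these solutions form a space of dimension at most one.
\end{itemize}
\end{Le}

\begin{proof}
(i) $K_M$ is bounded by \eqref{lip} with $N=0$. By the first identity in \eqref{form} it is self--adjoint and nonnegative, and $K_Mf=0$ if and only if $f$ vanishes on $E_M\cap(0,1)$. An element of $\cH$ can take arbitrary values at any finite set of points of $(0,1)$, so the rank is as stated. In particular, the step functions $N_r(t)=M(\lfloor rt\rfloor/r)$, $r=1,2,\dots$, give operators of finite rank. Since $N_r\to M$ boundedly and almost everywhere, \eqref{lip} shows that $K_M$ is compact.

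(ii) A solution $f$ of \eqref{unit} is Lipschitz and vanishes at $0$ and $1$, so $f\in\cH$. The function $f-\lambda K_Mf$ is linear and vanishes at both endpoints, hence is zero. Conversely, $f=\lambda K_Mf$ is \eqref{unit} with $b=\lambda c$.

Finally, the constant $b$ depends linearly on the solution $f$, so it suffices to show that $b=0$ forces $f=0$. If $b=0$, then $u(t)=\max_{[0,t]}|f|$ satisfies $u(t)\le|\lambda|M(1)\int_0^tu(s)\,ds$, and $u=0$ by Gronwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{rate}}\label{proof}

Take $M,M_n,\e_n$ as in \eqref{eps}, and write $K=K_M$, $K_n=K_{M_n}$.

\subsection{Proof of Point (i)}
By Lemma \ref{spec}, the Dirichlet eigenvalues of $-D_mD_x$ are simple and are the reciprocals of the positive eigenvalues of $K$. The hypothesis on $dm$ says that $E_m$ is infinite, so $K$ has infinite rank. Its positive eigenvalues thus form an infinite sequence $\sigma_1>\sigma_2>\cdots$, and $\lambda_k=1/\sigma_k$.

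Likewise $K_n$ has rank $n-1$, with positive eigenvalues $\sigma_1^{(n)}>\dots>\sigma_{n-1}^{(n)}$. By Lemmas \ref{interp} and \ref{spec}, the eigenvalues of $-\bbL_n$ are simple and are given by $\lambda_k^{(n)}=1/\sigma_k^{(n)}$.

\subsection{Proof of Point (ii)}
By \eqref{lip}, $\langle K_nf,f\rangle$ and $\langle Kf,f\rangle$ differ by at most $\e_n$ when $\|f\|=1$. So \eqref{maxmin} gives $|\sigma_k^{(n)}-\sigma_k|\le\e_n$ for $k<n$, which is \eqref{rate1}.

Since $\sigma_k>0$, it remains to check that $\e_n\to0$. By weak convergence, the functions $m_n$ are uniformly bounded and converge to $m$ at its continuity points. If $u<\ell t<v$ and $u,v$ are such points, then $u<\ell_nt<v$ for large $n$, so by monotonicity
$$
m(u)\le\liminf_n m_n(\ell_nt)\le\limsup_n m_n(\ell_nt)\le m(v)\,.
$$
Thus $M_n(t)\to M(t)$ whenever $m$ is continuous at $\ell t$, that is, for all but countably many $t$. Dominated convergence gives $\e_n\to0$.

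\subsection{Proof of Point (iii)}
Put $f(t)=F_k(\ell t)$, so that $Kf=\sigma_kf$. The gap $\gamma_k=\min_{j\neq k}|\sigma_j-\sigma_k|$ satisfies $0<\gamma_k<\sigma_k$. Take $n>k$ with $\e_n<\gamma_k/2$, and let $f_n$ be the orthogonal projection of $f$ onto the $\sigma_k^{(n)}$--eigenspace of $K_n$. Every other eigenvalue of $K_n$ is at distance at least $\gamma_k/2$ from $\sigma_k$: for the positive ones this follows from \eqref{rate1}, and for $0$ from $\gamma_k<\sigma_k$. Expanding $f$ in eigenvectors of $K_n$, we get
$$
\frac{\gamma_k}2\,\|f-f_n\|\le\|(K_n-\sigma_k)f\|=\|(K_n-K)f\|\le\e_n\|f\|\,.
$$
In particular $\|f-f_n\|<\|f\|$, so $f_n\neq0$. By Lemma \ref{spec}(ii), $F_k^{(n)}(x):=f_n(x/\ell_n)$ is a Dirichlet eigenfunction of $-D_{m_n}D_x$ with eigenvalue $\lambda_k^{(n)}$. Moreover \eqref{sup} gives $\|f-f_n\|_\infty\le\e_n\|f\|/\gamma_k$, which is \eqref{rate2}.

Extend $f$ and $f_n$ by zero to $[0,\infty)$. For $x\in[0,\ell+1]$,
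$$
|F_k^{(n)}(x)-F_k(x)|\le\|f_n-f\|_\infty+|f(x/\ell_n)-f(x/\ell)|\,.
$$
The right side tends to zero uniformly in $x$, because $\e_n\to0$, $\ell_n\to\ell$ and $f$ is uniformly continuous. This proves Theorem \ref{main} and Proposition \ref{rate}. \qed

\end{document}
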